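\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Using immersed spheres to construct rational homology balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simone proved that $-1$-surgery on a knot bounds a rational homology 4-ball whenever the knot can be unknotted by switching one positive crossing. We give a short proof that uses no Kirby calculus and no rationally slice knots. The trace of the surgery contains a sphere with one double point. A neighborhood of this sphere is bounded by a torus bundle whose monodromy has a square root of determinant $-1$, and replacing the neighborhood by a twisted interval bundle produces the ball. Square roots also give a short proof of Simone's theorem on hyperbolic torus bundles that bound rational homology circles.
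\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Problem 4.5 of Kirby's list \cite{kirby} asks which rational homology 3-spheres bound rational homology 4-balls ($\QQ B^4$s). An integer homology sphere that bounds a $\QQ B^4$ but no integer homology ball ($\ZZ B^4$) represents a nontrivial element in the kernel of the map $\Theta^3_\ZZ\to\Theta^3_\QQ$ between homology cobordism groups. Fintushel-Stern \cite{fsmu} showed that $\Sigma(2,3,7)$ is such a manifold. Akbulut-Larson \cite{akbulutlarson} and \c{S}avk \cite{savk} later found infinite families of Brieskorn spheres with this property by attaching 2-handles to a rational homology circle ($\QQ S^1\times B^3$) bounded by $0$-surgery on the figure-eight knot. Simone used the same method to prove the theorem below, which is our main subject. Here $K_n$ is the twist knot with a positive clasp and $n$ full twists.

\begin{thm}[{\cite[Theorem 1.2]{simone}}]\label{main}
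Let $K\subset S^3$ be a knot that becomes the unknot when one crossing is switched. If the crossing is positive, then $S^3_{-1}(K)$ bounds a $\QQ B^4$; if it is negative, then $S^3_{1}(K)$ does. For odd $n$, the manifold $S^3_{-1}(K_n)$ bounds a $\QQ B^4$ but no $\ZZ B^4$. These surgeries form an infinite family, each member of which is nontrivial in $\ker(\Theta^3_\ZZ\to\Theta^3_\QQ)$.
\end{thm}

The only earlier proof that we know is the one in \cite{simone}. It blows up the crossing to obtain a two-component link, introduces a canceling pair of surgery curves, and performs a sequence of handle slides to exhibit the manifold as surgery on a knot in a torus bundle. It then identifies that bundle with $0$-surgery on the figure-eight knot and quotes the existence of a $\QQ S^1\times B^3$ filling.

Our proof replaces all of these steps by one observation. The crossing change gives an immersed sphere in the trace of the surgery, and a neighborhood of this sphere does not depend on $K$. We cut the neighborhood out and never need to draw its complement. The piece that we glue in comes from the identity
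\begin{equation}\label{root}
\begin{bmatrix}3&1\\-1&0\end{bmatrix}=\begin{bmatrix}2&1\\-1&-1\end{bmatrix}^2,
\end{equation}
in which the square root has determinant $-1$.

\begin{remark} As in \cite{simone}, the infinite family in Theorem \ref{main} is a family of manifolds, and no claim is made that their homology cobordism classes are pairwise distinct. The classes do generate an infinite subgroup of the kernel, since the family contains $\Sigma(2,3,7)$, which has infinite order \cite{savelievff}.\end{remark}

The identity (\ref{root}) is the first of an infinite family, which accounts for the other theorem of \cite{simone}. For $A\in GL(2,\ZZ)$, let $\TT_A=[0,1]\times T^2/(1,x)\sim(0,Ax)$ be the torus bundle with monodromy $A$. For a string of integers $\mathbf a=(a_1,\ldots,a_n)$, set
\[A(\mathbf a)=M_{a_1}\cdots M_{a_n},\qquad\text{where } M_a=\begin{bmatrix}a&1\\-1&0\end{bmatrix}.\]
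We write $2^{[x]}$ for the entry $2$ repeated $x$ times.

\begin{thm}[{\cite[Theorem 1.7]{simone}}]\label{bundles}
Given $k\ge0$ and integers $x_1,\ldots,x_{2k+1}\ge0$, let
\[\mathbf a=(3+x_1,2^{[x_2]},\ldots,3+x_{2k+1},2^{[x_1]},3+x_2,2^{[x_3]},\ldots,3+x_{2k},2^{[x_{2k+1}]}).\]
Then $\TT_{A(\mathbf a)}$ is the boundary of a $\QQ S^1\times B^3$ whose third cohomology group is $\ZZ_2$. No $\QQ S^1\times B^3$ with this boundary can be built without 3-handles.
\end{thm}

\subsection{Related work} Filling a 3-manifold with the twisted interval bundle of a free orientation-reversing involution is an idea of Kawauchi \cite{kawauchi}. It is used in \cite{simone}, and Levine's account of it \cite{levine} contains an Euler characteristic count like ours. The square root (\ref{root}) is classical: it reflects the double covering of the Gieseking manifold by the figure-eight knot complement, and such roots also underlie the half Inoue surfaces \cite{inoue}. Lemma \ref{boundary} is a special case of Neumann's description of cyclic plumbings \cite{neumann}. The cut-and-paste operation is modeled on the rational blowdown \cite{fsblowdown}, and Simone \cite[Section 1.1]{simone} asks whether cyclic plumbings can be exchanged for rational homology circles symplectically. What we add is the use of this exchange inside a knot trace. We prove everything that we need about these constructions.

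\subsection{Organization} Section \ref{spheres} contains the whole proof of Theorem \ref{main}. In Section \ref{torusbundles}, we prove Theorem \ref{bundles}. Manifolds are smooth, corners are rounded, and homology has integer coefficients unless we say otherwise.

\section{Surgeries bounding rational homology balls}\label{spheres}

We begin with the piece to be glued in. For $F\in GL(2,\ZZ)$ with $\det F=-1$, let $W_F$ be the mapping torus of
\[T^2\times[-1,1]\to T^2\times[-1,1],\qquad (x,s)\mapsto(Fx,-s).\]

\begin{lem}\label{filling} The 4-manifold $W_F$ is orientable, $\partial W_F=\TT_{F^2}$, and $\chi(W_F)=0$. The cokernel of $H_1(\partial W_F)\to H_1(W_F)$ is $\ZZ_2$.\end{lem}

\begin{proof} The gluing map reverses the orientation of both factors, so $W_F$ is orientable. It exchanges the two boundary tori and its square acts on each by $F^2$, so $\partial W_F=\TT_{F^2}$. Shrinking $s$ to $0$ deformation retracts $W_F$ onto the closed 3-manifold $\TT_F$, so $\chi(W_F)=0$. On the boundary, this retraction is a connected double covering. Thus the image of $\pi_1(\partial W_F)$ has index two in $\pi_1(W_F)$, which gives the last claim.\end{proof}

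Next we describe the piece to be removed.

\begin{lem}\label{boundary} Let $\Sigma$ be an immersed sphere in an oriented 4-manifold whose only singularity is a positive transverse double point. If $\Sigma\cdot\Sigma=-1$, then a regular neighborhood $N$ of $\Sigma$ has boundary $\TT_{M_3}$.\end{lem}

\begin{proof} A positive double point contributes $2$ to $\Sigma\cdot\Sigma$, so the normal bundle of the immersion has Euler number $-3$. Since the double point is positive, it has an oriented neighborhood $\{(z,w):|z|,|w|\le1\}$ in which the two sheets are the $z$-disk and the $w$-disk with their complex orientations. The rest of $\Sigma$ is an annulus. Hence $N$ is the union of this bidisk and $[0,1]\times S^1\times D^2$, whose ends are attached to the faces $|z|=1$ and $|w|=1$ by
\[(0,u,v)\mapsto(u,v)\qquad\text{and}\qquad(1,u,v)\mapsto(u^kv,u^{-1})\]
for some integer $k$. (The inverse appears because the two ends of an annulus inherit opposite orientations.) The normal section $v=1$ extends over the $z$-disk without zeros, and on the boundary of the $w$-disk it is given by $z=w^{-k}$. So the Euler number is $-k$, and $k=3$.

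The two faces make up the whole boundary of the bidisk. Therefore $\partial N$ is $[0,1]\times S^1\times S^1$ with both ends identified with the torus $|z|=|w|=1$. The resulting identification is $(1,u,v)\sim(0,u^3v,u^{-1})$, and its matrix is $M_3$.\end{proof}

We can now prove the first half of Theorem \ref{main}.

\begin{prop}\label{ball} If switching a positive (resp. negative) crossing unknots $K$, then $S^3_{-1}(K)$ (resp. $S^3_1(K)$) bounds a $\QQ B^4$.\end{prop}

\begin{proof} Taking mirror images exchanges the two cases, so assume that the crossing is positive. The crossing change, followed by a disk bounded by the unknot, sweeps out an immersed disk in $B^4$ with boundary $K$ and a single double point, which is positive. Let $X$ be obtained from $B^4$ by attaching a $-1$-framed 2-handle along $K$. The disk and the core of the handle form an immersed sphere $\Sigma\subset X$ with $\Sigma\cdot\Sigma=-1$. Let $N$ be a regular neighborhood of $\Sigma$ and let $C=X\setminus\operatorname{int}N$, which is connected.

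Let $F$ be the square root of $M_3$ in (\ref{root}). By Lemmas \ref{filling} and \ref{boundary}, $\partial N\cong\partial W_F$, so we may form
\[B=C\cup_{\partial N}W_F.\]
Since $\partial N$ is connected, the orientation of $C$ extends over $W_F$, and $\partial B=S^3_{-1}(K)$.

It remains to compute the Betti numbers of $B$. In the exact sequence
\[H_2(X)\to H_2(X,C)\to H_1(C)\to H_1(X)=0,\]
we have $H_2(X,C)\cong H^2(N)\cong\ZZ$ by excision and duality, and the first map is intersection with $\Sigma$. It is onto because $\Sigma\cdot\Sigma=-1$, so $H_1(C)=0$. The Mayer-Vietoris sequence and Lemma \ref{filling} now give $H_1(B)\cong\ZZ_2$. Thus $b_1(B)=0$, and since $\partial B$ is connected, $b_3(B)=b_1(B,\partial B)=0$. Finally, $X\simeq S^2$ and $N\simeq S^2\vee S^1$, so
\[\chi(B)=\chi(X)-\chi(N)+\chi(W_F)=2-1+0=1.\]
Hence $b_2(B)=0$, and $B$ is a $\QQ B^4$.\end{proof}

\begin{remark} The crossing change was used only to produce the disk. So $S^3_{-1}(K)$ bounds a $\QQ B^4$ whenever $K$ bounds an immersed disk with exactly one double point, which is positive, in some $\QQ B^4$ with boundary $S^3$. One attaches the 2-handle to that ball and runs the same computation with rational coefficients.\end{remark}

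For the twist knots, we use two standard properties of the Casson invariant $\lambda$ (see \cite{saveliev}). First, $\lambda(S^3_{-1}(K))=-\frac12\Delta_K''(1)$, where the Alexander polynomial is normalized to be symmetric with $\Delta_K(1)=1$. Second, $\lambda$ reduces modulo $2$ to the Rohlin invariant, which vanishes on the boundary of a $\ZZ B^4$. The second half of Theorem \ref{main} is then the following.

\begin{prop} For odd $n$, the manifold $S^3_{-1}(K_n)$ bounds a $\QQ B^4$ but no $\ZZ B^4$. Different values of $n$ give different oriented manifolds.\end{prop}

\begin{proof} Switching a crossing of the positive clasp unknots $K_n$, so Proposition \ref{ball} provides the $\QQ B^4$. The usual genus one Seifert surface of $K_n$ has Seifert matrix $\left[\begin{smallmatrix}-1&1\\0&n\end{smallmatrix}\right]$. (The opposite convention for the twists only replaces $n$ by $-n$.) Thus $\Delta_{K_n}(t)=1-n(t-2+t^{-1})$ and $\lambda(S^3_{-1}(K_n))=n$. This distinguishes the manifolds, and it shows that the Rohlin invariant is nonzero when $n$ is odd.\end{proof}

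\section{Square roots of monodromies and rational homology circles}\label{torusbundles}

We split Theorem \ref{bundles} into a construction and an obstruction. Let $\mathbf a$ be as in its statement.

\begin{prop}\label{circle} There is a matrix $F\in GL(2,\ZZ)$ with $\det F=-1$ and $F^2=A(\mathbf a)$. The manifold $W_F$ is a $\QQ S^1\times B^3$ with boundary $\TT_{A(\mathbf a)}$ and $H^3(W_F)=\ZZ_2$. Moreover, $\tr A(\mathbf a)>2$.\end{prop}

\begin{proof} The matrices $P=\left[\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right]$ and $J=\left[\begin{smallmatrix}1&0\\-1&-1\end{smallmatrix}\right]$ satisfy $PM_a=M_{a+1}$, $J^2=I$, and $JPJ=M_2$. Setting $G_x=P^{x+1}J$, we get
\[G_xG_y=P^{x+1}M_2^{y+1}=A(3+x,2^{[y]}).\]
The parameters in $\mathbf a$ run through $x_1,\ldots,x_{2k+1}$ twice, so $A(\mathbf a)=F^2$ for $F=G_{x_1}\cdots G_{x_{2k+1}}$. In the basis $(1,0),(1,-1)$, the matrix of $G_x$ is $\left[\begin{smallmatrix}x+1&1\\1&0\end{smallmatrix}\right]$. It follows that $\det F=-1$ and $\tr F\ge1$, and hence $\tr A(\mathbf a)=(\tr F)^2+2>2$.

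By Lemma \ref{filling} and its proof, $W_F$ has boundary $\TT_{A(\mathbf a)}$ and retracts by deformation onto the closed nonorientable 3-manifold $\TT_F$. Thus $H^3(W_F)=\ZZ_2$ and $b_3(W_F)=0$. Since $\det(F-I)=-\tr F\neq0$, the group $H_1(W_F)\cong\ZZ\oplus\operatorname{coker}(F-I)$ has rank one. Now $\chi(W_F)=0$ gives $b_2(W_F)=0$.\end{proof}

For the obstruction, we argue as Casson-Gordon \cite{cassongordon} did for fibered ribbon knots. We need Milnor duality \cite[Assertion 5 and Section 4]{milnor} in the following form. If $V$ is an oriented $\QQ S^1\times B^3$ and $\widetilde V$ is its connected infinite cyclic cover, then for all $i$,
\[\dim H_i(\widetilde V;\QQ)=\dim H_{3-i}(\widetilde V,\partial\widetilde V;\QQ)<\infty.\]

\begin{prop} If $A\in SL(2,\ZZ)$ and $|\tr A|>2$, then no $\QQ S^1\times B^3$ with boundary $\TT_A$ has a handle decomposition without 3-handles.\end{prop}

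\begin{proof} Suppose that $V$ is a counterexample, and use rational coefficients. Turning the decomposition upside down, we build $V$ from $\TT_A$ with handles of index at least two. Hence $\pi_1(\TT_A)\to\pi_1(V)$ is onto and $H_1(\widetilde V,\partial\widetilde V)=0$. Since $b_1(\TT_A)=1$, the first of these facts gives $\partial\widetilde V=\RR\times T^2$, with a generator of the deck group acting on $H_1(\partial\widetilde V)=\QQ^2$ by $A$. By duality, the second gives $H_2(\widetilde V)=0$. So there is an equivariant exact sequence
\[0\to H_2(\widetilde V,\partial\widetilde V)\to\QQ^2\to H_1(\widetilde V)\to0.\]
The outer terms have the same dimension, again by duality, so $A$ preserves a line in $\QQ^2$. But a rational eigenvalue of a matrix in $SL(2,\ZZ)$ is $\pm1$, which forces $|\tr A|=2$, a contradiction.\end{proof}

Together, these two propositions prove Theorem \ref{bundles}.

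\begin{thebibliography}{99}

\bibitem{akbulutlarson}
Selman Akbulut and Kyle Larson.
\newblock Brieskorn spheres bounding rational balls.
\newblock {\em Proc. Amer. Math. Soc.}, 146(4):1817--1824, 2018.

\bibitem{cassongordon}
A.~J. Casson and C.~McA. Gordon.
\newblock A loop theorem for duality spaces and fibred ribbon knots.
\newblock {\em Invent. Math.}, 74:119--137, 1983.

\bibitem{fsmu}
Ronald Fintushel and Ronald~J. Stern.
\newblock A $\mu$-invariant one homology 3-sphere that bounds an orientable rational ball.
\newblock In {\em Four-manifold theory}, volume~35 of {\em Contemp. Math.}, pages 265--268. Amer. Math. Soc., 1984.

\bibitem{fsblowdown}
Ronald Fintushel and Ronald~J. Stern.
\newblock Rational blowdowns of smooth 4-manifolds.
\newblock {\em J. Differential Geom.}, 46(2):181--235, 1997.

\bibitem{inoue}
Masahisa Inoue.
\newblock New surfaces with no meromorphic functions, II.
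\newblock In {\em Complex analysis and algebraic geometry}, pages 91--106. Iwanami Shoten, 1977.

\bibitem{kawauchi}
Akio Kawauchi.
\newblock Rational-slice knots via strongly negative-amphicheiral knots.
\newblock {\em Commun. Math. Res.}, 25(2):177--192, 2009.

\bibitem{kirby}
Rob Kirby, editor.
\newblock Problems in low-dimensional topology.
\newblock In {\em Geometric topology (Athens, GA, 1993)}, pages 35--473. Amer. Math. Soc., 1997.

\bibitem{levine}
Adam~Simon Levine.
\newblock A note on rationally slice knots.
\newblock {\em New York J. Math.}, 29:1363--1372, 2023.

\bibitem{milnor}
John~W. Milnor.
\newblock Infinite cyclic coverings.
\newblock In {\em Conference on the Topology of Manifolds}, pages 115--133. Prindle, Weber \& Schmidt, 1968.

\bibitem{neumann}
Walter~D. Neumann.
\newblock A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves.
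\newblock {\em Trans. Amer. Math. Soc.}, 268(2):299--344, 1981.

\bibitem{saveliev}
Nikolai Saveliev.
\newblock {\em Lectures on the topology of 3-manifolds: an introduction to the Casson invariant}.
\newblock Walter de Gruyter, 1999.

\bibitem{savelievff}
Nikolai Saveliev.
\newblock Fukumoto-Furuta invariants of plumbed homology 3-spheres.
\newblock {\em Pacific J. Math.}, 205(2):465--490, 2002.

\bibitem{savk}
O\u{g}uz \c{S}avk.
\newblock More Brieskorn spheres bounding rational balls.
\newblock arXiv:1912.04654.

\bibitem{simone}
Jonathan Simone.
\newblock Using rational homology circles to construct rational homology balls.
\newblock arXiv:2006.14509.

\end{thebibliography}

\end{document}
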